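\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\best}{\operatorname{top}}

\begin{document}

\title{\bf Optimal variable selection without size restrictions in group sparse logit models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Bayesian variable selection in multi-category logit models whose group sparse coefficients may be arbitrarily large. For Gaussian covariates with an unknown covariance matrix, we prove that the ordinary posterior under a hyper-$g$ prior selects the true model under a minimum-signal condition. The result is uniform from weak signals to completely separated data, and it allows $s_0\log p$ to be of order $n$, where $s_0$ of the $p$ groups are active. In binary regression with standard Gaussian covariates and coefficient norm $R$, the condition asks that the nonzero coefficients exceed a multiple of $\sqrt{(1+R)\log p/n}+R\sqrt{s_0}\log p/n$. We show that this boundary is minimax optimal for every $R$. Suitable credible regions have correct frequentist coverage over the same range. For arbitrary fixed designs, size restrictions can be removed as well, but at a higher price, which we determine up to a logarithmic factor.
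\end{abstract}

\section{Introduction}

In sparse linear regression, the Bayesian theory of estimation and model selection holds uniformly in the size of the true coefficients \citep{castillo2015}. For logit models much less is known. \citet{atchade2017} and \citet{jeong2022} obtained contraction rates without a direct bound on the coefficients, the latter for categorical responses under group sparsity. \citet{jeong2022} left open whether selection consistency and the Bernstein--von Mises theorem can also be obtained without size restrictions.

The difficulty is not only technical. As the coefficients grow, the responses become a deterministic function of the covariates. The data are then separable, the maximum likelihood estimator does not exist, and the usual quadratic expansion of the log-likelihood is unavailable. Existing proofs of selection consistency rest on that expansion.

In this paper, we settle the selection question for Gaussian covariates and, up to a logarithmic factor, for worst-case fixed designs. Let $m\ge2$ be the number of categories and put $q=m-1$. We observe independent pairs $(x_i,Z_i)\in\mathbb R^d\times\{0,\dots,q\}$ with
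\begin{align}
\log\frac{\mathbb P(Z_i=\ell\,|\,x_i)}{\mathbb P(Z_i=0\,|\,x_i)}=x_i^T\beta_\ell,\quad \ell=1,\dots,q,\qquad x_i\sim N(0,\Sigma),\quad i=1,\dots,n.
\label{eq:model}
\end{align}
The positive definite matrix $\Sigma$ is unknown. The $d$ covariates are divided into $p$ groups, of which $s_0$ have nonzero coefficients. Two examples show what our results say.

\begin{example}[Logistic regression]
Let $m=2$ and $\Sigma=I$, let every group be a single covariate, and let $p\ge n$. If the true vector $\beta_0$ has norm $R\ge1$, the posterior is selection consistent as soon as
\begin{align}
\min_{j:\beta_{0j}\ne0}\frac{|\beta_{0j}|}{R}\ \gtrsim\ \sqrt{\frac{\log p}{nR}}+\frac{\sqrt{s_0}\log p}{n}.
\label{eq:boundary}
\end{align}
For $2\le s_0\le p^{1-\epsilon}$, no procedure improves on this order. Selection thus becomes easier as $R$ grows, until $R\asymp n/(s_0\log p)$. From there on it is as hard as recovering the support of a noiseless halfspace.
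\label{ex:binary}
\end{example}

\begin{example}[Multinomial logit models]
For $m>2$, all $q$ coefficients of a covariate enter or leave together. Suppose that the vectors $\beta_1,\dots,\beta_q$ have a well-conditioned Gram matrix. Then \eqref{eq:boundary} remains sufficient, with $|\beta_{0j}|$ replaced by the norm of the coefficients of the $j$th covariate.
\end{example}

Selection consistency in Bayesian logistic regression was established by \citet{narisetty2019} and, under group sparsity, by \citet{leecao2021}. Both restrict the size of the coefficients. \citet{lee2024} sharpened these results for generalized linear models, using a fractional posterior and a data-dependent prior, under the condition $s_0^3\log p=o(n)$. Recently, \citet{lilu2026} proved selection consistency and an oracle Bernstein--von Mises theorem for an outcome-independent prior, under conditions on the curvature of the likelihood. In the frequentist literature, the effect of a large signal on \emph{estimation} under Gaussian designs has been studied by \citet{kuchelmeister2024}, \citet{hsu2024}, \citet{chardon2024}, \citet{matsumoto2025} and \citet{chen2026}. To our knowledge, the optimal boundary for \emph{selection} over all signal strengths has not been determined before, from either point of view.

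Our proof uses no expansion of the likelihood. A $g$-prior depends on the design only through its column space. Given the column space of a Gaussian design, the true linear predictor is uniformly oriented within it, which is also what the prior says. The marginal likelihood of the true model therefore dominates the actual conditional law of the responses up to a polynomial factor, whatever the dimension or the signal strength.

This argument draws on several known ideas. Invariance makes Bayes factors valid test statistics \citep{perez2024}, and the planted parameter of a well-specified Bayesian model behaves as a posterior draw \citep[see, e.g.,][]{barbier2019}. Rotational invariance is a standard tool for logistic regression with Gaussian covariates \citep{sur2019}, and \citet{huang2020} removed an unknown covariate distribution by conditioning. The test in our proof is related to those of \citet{shah2020} and \citet{liu2022}.

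Section~\ref{sec:setup} fixes the notation and the prior. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:disc} discusses their limitations. Two Gaussian estimates are deferred to the Appendix.

\section{Setup and prior specification}
\label{sec:setup}

\subsection{Notation}

Let $X$ be the $n\times d$ matrix with rows $x_i^T$, let $Z=(Z_1,\dots,Z_n)$, and let $B=(\beta_1,\dots,\beta_q)\in\mathbb R^{d\times q}$. The rows of $B$ are partitioned into $p$ groups of size at most $\overline g$. We write $B_j$ for the block of group $j$ and $S_B=\{j:B_j\ne0\}$. The true matrix is $B_0$, with support $S_0$ and $s_0=|S_0|\ge1$. The symbols $\mathbb P_0$ and $\mathbb E_0$ refer to the true law of $(X,Z)$. We put
\[
L=\max\{\log p,\ \overline g\log n\}.
\]

For $S\subset\{1,\dots,p\}$, the matrix $X_S$ consists of the $d_S$ columns in the groups $S$, and $V_S\subset\mathbb R^n$ is its column space. For a subspace $V$, let $V^q$ be the set of $n\times q$ matrices with columns in $V$. The probability of the responses $z$ under a linear predictor $\Theta\in\mathbb R^{n\times q}$ is $f_\Theta(z)$, and $f_0=f_{XB_0}$.

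For $\theta\in\mathbb R^q$ we set $\theta(0)=0$ and let $\best(\theta)$ be the smallest index in $\{0,\dots,q\}$ that maximizes $\theta(\ell)$. The indicator vector of $Z_i$ is $Y_i\in\{0,1\}^q$, and $W(\theta)$ is its covariance matrix under the predictor $\theta$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm.

The signal strength $R>0$ is defined by
\[
\Omega=B_0^T\Sigma B_0,\qquad R^2=\lambda_{\max}(\Omega).
\]
The part of the signal that a model $S$ cannot reproduce is measured by
\[
\Delta(S)=\min_{B:S_B\subset S}\mathbb E_0\|(B-B_0)^Tx_1\|^2 .
\]
Let $\mathcal B(K,\kappa)$ be the set of pairs $(\Sigma,B_0)$ such that $\lambda_{\min}(\Omega)\ge R^2/\kappa$ and
\begin{align}
\Delta(S)\ge K\,|S_0\setminus S|\,b_n^2\quad\text{whenever } |S\setminus S_0|\le2|S_0\setminus S|,
\qquad b_n^2=\frac{(1+R)L}{n}+\frac{R^2s_0L^2}{n^2}.
\label{eq:betamin}
\end{align}
The bound on $\lambda_{\min}(\Omega)$ concerns the shape of $B_0$ and not its size. It is void when $m=2$.

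\begin{remark}[Relation to the beta-min condition]
Suppose that every principal submatrix of $\Sigma$ formed by at most $3s_0$ groups has smallest eigenvalue at least $\phi$. Then $\Delta(S)\ge\phi\sum_{j\in S_0\setminus S}\|B_{0,j}\|^2$ for the models in \eqref{eq:betamin}. Hence $\min_{j\in S_0}\|B_{0,j}\|^2\ge Kb_n^2/\phi$ is sufficient.
\end{remark}

\subsection{Prior specification}
\label{sec:prior}

The model $S$ receives prior probability
\[
\pi(S)\propto e^{-AL|S|}\,1\{d_S\le n\},
\]
where $A$ is a constant. As in \citet{jeong2022}, each group costs a power of $\max\{p,n^{\overline g}\}$. Given $S$, the coefficients outside $S$ vanish, and
\[
\operatorname{vec}(B_S)\,|\,\Lambda\sim N\{0,\Lambda\otimes(X_S^TX_S)^{-1}\},\qquad h(\Lambda)\propto(1+\tr\Lambda)^{-q(q+1)/2-1},
\]
where $h$ is the density of $\Lambda$ on the positive definite $q\times q$ matrices. For $m=2$ this is the prior of \citet{zellner1986} with the hyper-$g$ mixing density of \citet{liang2008}. It does not depend on the responses, nor on $\Sigma$, $R$, $\kappa$ or $s_0$.

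In an orthonormal basis of $V=V_S$, the predictor $\Theta=XB$ has independent $N(0,\Lambda)$ rows given $\Lambda$. Its prior $\Pi_V$ therefore depends only on $V$. We write $M_V(z)=\int f_\Theta(z)\,\Pi_V(d\Theta)$ and $M_S=M_{V_S}$. The posterior probability of $S$ is proportional to $\pi(S)M_S(Z)$.

\section{Selection consistency and coverage}
\label{sec:results}

\subsection{Main results}

\begin{theorem}[Selection consistency]
Consider model \eqref{eq:model} with the prior of Section~\ref{sec:prior}. There is a constant $A_0$, depending only on $m$, such that for all $A\ge A_0$ and $\kappa\ge1$ there are constants $K$ and $C$, depending only on $(m,\kappa,A)$, with
\[
\sup_{(\Sigma,B_0)\in\mathcal B(K,\kappa)}\mathbb E_0\Pi(S\ne S_0\,|\,X,Z)\le Cn^{-2}.
\]
\label{thm:select}
\end{theorem}

It follows that the posterior merges in total variation with the posterior of an oracle who knows $S_0$. The theorem has no upper bound on $R$ and no separate condition on the sparsity. For instance, let $m=2$, $\overline g=1$, $\Sigma=I$ and $R\ge1$, and let the nonzero coefficients have equal magnitudes. Then \eqref{eq:betamin} holds once $n$ exceeds a constant multiple of $s_0L$.

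The next theorem shows that both terms of $b_n^2$ are needed.

\begin{theorem}[Lower bound]
Let $m=2$, $\overline g=1$, $\Sigma=I$ and $2\le s\le p/16$. There is a universal constant $c>0$ with the following property. Suppose that $R,b>0$ satisfy $2sb^2\le R^2$ and
\[
b^2\le c\left\{\frac{(1+R)\log(p/s)}{n}+\frac{R^2s\log^2(p/s)}{n^2}\right\}.
\]
Then for every selector $\hat S$ there is a vector $\beta_0$ of norm $R$, with $s$ nonzero entries all of magnitude at least $b$, such that $\mathbb P_0(\hat S\ne S_0)\ge1/2$.
\label{thm:lower}
\end{theorem}

We turn to the Bernstein--von Mises theorem. Its usual form cannot hold without a size restriction. Indeed, by Lemma~\ref{lem:gauss} in the Appendix, if $R/n\to\infty$ then the data are separable with probability tending to one, and there is no maximum likelihood estimator at which to center. The main use of that theorem, however, is to justify credible regions, and such a justification remains possible.

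A \emph{region} is a measurable rule that assigns a set $\mathcal C(V,z)\subset V^q$ to a subspace $V$ and responses $z$. Simultaneous bands for the fitted probabilities are an example. For a positive definite matrix $G$ and $\dim V\ge q$, put
\[
\mathcal O(V,G)=\{\Theta\in V^q:\Theta^T\Theta=G\}.
\]
This orbit carries a unique probability measure that is invariant under the orthogonal maps of $V$, which we call uniform. The posterior $\Pi_V(\,\cdot\,|\,z,\Theta^T\Theta=G)$ has density proportional to $f_\Theta(z)$ with respect to that measure.

\begin{theorem}[Coverage]
Let $A$ and $K$ be as in Theorem~\ref{thm:select}, and let $\hat S$ be the most probable model. There is a constant $C_1$, depending only on $m$, such that the following hold uniformly over $\mathcal B(K,\kappa)$.
\begin{enumerate}
\item[(a)] If $\Pi_V\{\mathcal C(V,z)\,|\,z,\Theta^T\Theta=G\}=1-\alpha$ for all $z$, all $G$ and all $V$ with $\dim V\ge q$, then
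\[
\big|\mathbb P_0\{XB_0\in\mathcal C(V_{\hat S},Z)\}-(1-\alpha)\big|\le Cn^{-2}.
\]
\item[(b)] If $\Pi_V\{\mathcal C(V,z)\,|\,z\}\ge1-n^{-C_1}$ for all $V$ and $z$, then $\mathcal C(V_{\hat S},Z)$ contains $\min\{1,n^3/R\}XB_0$ with probability at least $1-Cn^{-2}$.
\end{enumerate}
\label{thm:cover}
\end{theorem}

Part (a) gives nominal coverage for the orientation of the linear predictor. Part (b) also covers its scale, except when $R>n^3$, where the data cannot distinguish $R$ from $n^3$. For $R\le n^3$, the intersection of a region of each type has coverage $1-\alpha+O(n^{-2})$.

\subsection{Fixed designs}

Some structure in the design is necessary for a separation as small as \eqref{eq:betamin}. To see this, consider the general model of \citet{jeong2022}. There the predictor of observation $i$ is $X_i\beta$ for a fixed matrix $X_i\in\mathbb R^{q\times d}$, and the entries of $\beta\in\mathbb R^d$ form $p$ groups of size at most $\overline g$. Let $P_{\beta,i}$ be the law of $Z_i$, and define the Hellinger separation
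\[
H^2(S)=\inf_{\beta:S_\beta\subset S}\ \sum_{i=1}^n\Big\{1-\sum_{\ell=0}^q\sqrt{P_{\beta,i}(\ell)P_{\beta_0,i}(\ell)}\Big\}.
\]

\begin{theorem}[Fixed designs]
\
\begin{enumerate}
\item[(a)] There are constants $K$ and $C$, depending only on $m$, such that for every design there is a prior with $\mathbb E_0\Pi(S\ne S_0\,|\,Z)\le Cn^{-2}$ for every $\beta_0\ne0$ that satisfies $H^2(S)\ge Ks_0L\,|S_0\setminus S|$ for all $|S|\le s_0$.
\item[(b)] There is a universal constant $c>0$ such that, for every $r\ge1$, there is a binary design with $\overline g=1$, $p=r+1$ and $n=r^2+2r$ on which every selector errs with probability at least $0.45$ for some $\beta_0$ with $s_0\ge r$ and $H^2(S)\ge cs_0|S_0\setminus S|$ for all $S$.
\end{enumerate}
\label{thm:fixed}
\end{theorem}

In the worst case, then, each omitted group must cost about $s_0$ in Hellinger separation, up to the factor $L$. In linear regression a separation of order $\log p$ is enough. Part (a) uses a standard construction with finite nets. Part (b) is an incidental-parameter effect \citep{neyman1948}, of the kind behind the identification failures in \citet{chamberlain2010}.

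\subsection{Comparison to earlier results}

The compatibility numbers of \citet{atchade2017} and \citet{jeong2022} involve the covariance matrix of the responses. They vanish as $R\to\infty$, so their theorems restrict the size of the signal indirectly. The curvature conditions of \citet{lee2024} and \citet{lilu2026} have a similar effect. Theorem~\ref{thm:select} has no such restriction, and it replaces $s_0^3\log p=o(n)$ by $s_0\log p\lesssim n$. On the other hand, those papers treat fixed designs, and the last two treat other response distributions, so their results are not contained in ours.

In Example~\ref{ex:binary}, the $\ell_2$-error for estimating the direction of $\beta_0$ is known to be $\sqrt{s_0/(nR)}+s_0/n$, up to logarithmic factors \citep{hsu2024,matsumoto2025}. Thresholding on the basis of that bound requires the smallest normalized coefficient to exceed the whole $\ell_2$-error. The boundary \eqref{eq:boundary} is smaller by a factor of $\sqrt{s_0}$, up to logarithms.

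\section{Proofs of the main results}
\label{sec:proofs}

In the proofs of Theorems~\ref{thm:select} and~\ref{thm:cover}, the constants $c$ and $C$ depend only on $m$ and $\kappa$ and may change from line to line. We may assume that $n$ exceeds a constant depending on $(m,\kappa,A)$.

\subsection{Preliminaries}

\subsubsection{Conditional law of the linear predictor}

Fix $S$ with $d_S\le n$. Let $E$ be the matrix of residuals from the population regression of the covariates outside $S$ on those in $S$. It is independent of $X_S$, and
\begin{align}
XB_0=\eta+\xi,\qquad \eta=X_S\Gamma,\qquad \xi=EB_{0,S^c},
\label{eq:decomp}
\end{align}
for a nonrandom matrix $\Gamma$. The rows of $\eta$ and $\xi$ are centered Gaussian vectors with covariance matrices $\Omega_\eta$ and $\Omega_\xi$. These satisfy $\Omega_\eta+\Omega_\xi=\Omega$ and $\tr\Omega_\xi=\Delta(S)$. The columns of $\xi$ lie in $V_{S\cup S_0}$.

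\begin{lemma}
Suppose that $\Omega_\eta$ is nonsingular. Put $G=\eta^T\eta$, and let $\mathcal G_S$ be the $\sigma$-field generated by $(V_S,G,E)$. Then $G$ is independent of $V_S$, and given $\mathcal G_S$, the matrix $\eta$ is uniform on $\mathcal O(V_S,G)$. Moreover, $\xi$ and all $V_T$ with $T\supset S$ are $\mathcal G_S$-measurable.
\label{lem:sphere}
\end{lemma}

\begin{proof}
Put $O=\eta G^{-1/2}$, an orthonormal $q$-frame in $V_S$. For an orthogonal $n\times n$ matrix $H$, the matrix $HX_S$ has the same law as $X_S$. Hence $(HV_S,HO,G)$ has the same law as $(V_S,O,G)$. The orthogonal group acts transitively on pairs consisting of a $d_S$-dimensional subspace and a $q$-frame in it. Given $G$, the pair $(V_S,O)$ therefore has the unique invariant law, under which $O$ is uniform given $V_S$. Conditioning on the independent matrix $E$ changes nothing. Finally, $V_T$ is the sum of $V_S$ and the span of the columns of $E$ indexed by $T\setminus S$.
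\end{proof}

\subsubsection{Lower bounds of the marginal likelihood}

Part (a) below is the usual prior mass bound, which loses a power of $n$ for every dimension. Part (b) averages over an orbit, and its loss of that kind involves only the dimensions outside the orbit.

\begin{lemma}
There is a constant $C_0$, depending only on $m$, with the following properties. Let $V\subset\mathbb R^n$ be a subspace, and let $\xi\in V^q$ with $\|\xi\|\le n^4$.
\begin{enumerate}
\item[(a)] For all $z$, we have $M_V(z)\ge n^{-C_0(1+\dim V)}f_\xi(z)$.
\item[(b)] Let $U\subset V$ with $\dim U=u\ge q$ and $\dim V=u+v$, and let $I\preceq G\preceq n^8I$. If $\eta$ is uniform on $\mathcal O(U,G)$, then for all $z$,
\[
M_V(z)\ge n^{-C_0(1+v)}\,\mathbb E_\eta\big[f_{\xi+\eta}(z)\,e^{-uJ}\big],\qquad J=\tr\{G^{-1}(\xi^T\eta+\xi^T\xi/2)\}.
\]
\item[(c)] If $\dim V\ge q$, the density of $\Theta^T\Theta$ under $\Pi_V$ is at least $n^{-C_0}$ on $\{I\preceq G\preceq n^8I\}$.
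\end{enumerate}
\label{lem:prior}
\end{lemma}

\begin{proof}
In this proof all constants depend only on $m$. The score of one observation has norm at most $\sqrt2$, so
\begin{align}
|\log f_\Theta(z)-\log f_{\Theta'}(z)|\le\sqrt{2n}\,\|\Theta-\Theta'\|.
\label{eq:lip}
\end{align}

For (a), restrict $\Lambda$ to $\{n^8I\preceq\Lambda\preceq2n^8I\}$, which has prior mass at least $n^{-C}$. Restrict $\Theta$ to a cube of side $1/n$ around $\xi$, in orthonormal coordinates of $V^q$. On this cube the Gaussian density is at least $n^{-C\dim V}$, and $f_\Theta\ge cf_\xi$ by \eqref{eq:lip}.

For (b) and (c), let $w_{u,\Lambda}$ be the Wishart density with $u$ degrees of freedom and scale matrix $\Lambda$. Then
\begin{align}
w_{u,\Lambda}(G')&=\det(u\Lambda)^{-(q+1)/2}\,w_{u,I/u}\big\{(u\Lambda)^{-1/2}G'(u\Lambda)^{-1/2}\big\},\nonumber\\
w_{u,I/u}(N)&=\frac{(u/2)^{uq/2}}{\Gamma_q(u/2)}\det(N)^{(u-q-1)/2}e^{-u\tr N/2},
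\label{eq:wishart}
\end{align}
where $\Gamma_q$ is the multivariate gamma function. By Stirling's formula, $w_{u,I/u}(I)\ge c$ for all $u\ge q$. Put $\varepsilon=n^{-11}$, and consider the matrices with
\begin{align}
\|\Lambda-G/u\|\le\varepsilon,\qquad\|G'-G\|\le\varepsilon.
\label{eq:nbhd}
\end{align}
For these, the argument of $w_{u,I/u}$ in \eqref{eq:wishart} is $I+O(n\varepsilon)$, and hence $w_{u,\Lambda}(G')\ge n^{-C}$. The first set in \eqref{eq:nbhd} has prior mass at least $n^{-C}$, and the second has volume at least $n^{-C}$. Taking $u=\dim V$ and $G'=G$ proves (c).

For (b), write $\Theta=\xi+O(G')^{1/2}+\zeta$, where $O$ is a $q$-frame in $U$ and the columns of $\zeta$ lie in the orthogonal complement of $U$ in $V$. Impose \eqref{eq:nbhd}, and restrict $\zeta$ to the centered cube of side $\varepsilon/n$. With $\eta=OG^{1/2}$ we have $\|\Theta-\xi-\eta\|\le C\varepsilon$, so $f_\Theta\ge cf_{\xi+\eta}$ by \eqref{eq:lip}. Also $\|\xi\|+\|\eta\|\le Cn^4$, $\|\Lambda^{-1}\|\le Cn$ and $\|\Lambda^{-1}-uG^{-1}\|\le Cn^2\varepsilon$. Therefore
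\[
\tfrac12\tr(\Lambda^{-1}\Theta^T\Theta)=\tfrac12\tr(\Lambda^{-1}G')+uJ+O(n^{10}\varepsilon).
\]
Thus the Gaussian density of $\Theta$ is at least $n^{-C(1+v)}e^{-uJ}$ times the density at $O(G')^{1/2}$ of a $u\times q$ matrix with independent $N(0,\Lambda)$ rows. Under the latter density, $O$ is uniform and independent of $G'$, which has density $w_{u,\Lambda}$. Integrating over $O$, $G'$, $\zeta$ and $\Lambda$ gives (b).
\end{proof}

\subsubsection{A test for omitted variables}

The test must not use $\eta$, which is averaged out in Lemma~\ref{lem:prior}(b). It instead correlates $\xi$ with the errors of a fitted classifier. A strong signal makes these errors rare, which reduces the variance of the statistic. For a model $S$, write $\Delta=\Delta(S)$ and
\begin{align}
\delta=\frac{1+\sqrt\Delta}{1+R}+\frac{s_0L}{n},\qquad \mathcal I=\frac{n\Delta}{(1+R)^2\delta}.
\label{eq:info}
\end{align}

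\begin{lemma}
Suppose that $\lambda_{\min}(\Omega)\ge R^2/\kappa$, $12s_0L\le n$, $|S|\le3s_0$ and $\Delta>0$. There are a constant $c_0=c_0(m,\kappa)>0$ and a test $\varphi(z)\in\{0,1\}$, depending on $X$ only through $(V_S,\xi)$, such that
\[
\mathbb P_0\{\varphi(Z)=0\}\le C(e^{-c_0\mathcal I}+e^{-9s_0L}),\qquad \mathbb E_0\sum_zM_S(z)\varphi(z)\le e^{-c_0\mathcal I}.
\]
\label{lem:test}
\end{lemma}

\begin{proof}
Let $\eta_i$ and $\xi_i$ be the rows in \eqref{eq:decomp}, and put $Z_i^*=\best(\eta_i)$. We first note that
\begin{align}
\mathbb P_0(Z_i\ne Z_i^*\,|\,\xi_i)\le C\,\frac{1+\|\xi_i\|+\sqrt\Delta}{1+R}.
\label{eq:miss}
\end{align}
If $\Delta<R^2/(2\kappa)$, then $\Omega_\eta\succeq R^2I/(2\kappa)$ and this is Lemma~\ref{lem:gauss}(b). Otherwise the right side exceeds one for large $C$. In particular, $\mathbb P_0(Z_i\ne Z_i^*)\le C\delta$.

Split the observations into two halves of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. The first half of $X_S$ has full column rank almost surely. Among the matrices with columns in its column space, choose one whose rows, through $\best(\cdot)$, misclassify the fewest responses in the first half. Break ties by a measurable rule that depends only on that column space and those responses. The chosen matrix is the first half of $X_S\hat\Gamma$ for a unique $\hat\Gamma$, and $\hat\Gamma$ depends only on the first half of the data. At the same time, $X_S\hat\Gamma$ is the unique element of $V_S^q$ that extends the chosen matrix, so it depends only on $(V_S,Z)$. Let $\hat Z_i$ be the resulting predictions and $\hat Y_i$ their indicator vectors.

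Any $N$ affine functions on $\mathbb R^D$ have at most $(2N+1)^D$ sign patterns. Our classifiers therefore have at most $(m^2n+1)^{qd_S}\le e^{Cs_0L}$ error patterns on $2n_1$ points. We use the relative deviation inequality of Vapnik and Chervonenkis \citep[Theorem~5.1]{boucheron2005}. It implies that, with probability at least $1-4e^{-x}$, every classifier in a class with at most $e^a$ such patterns has true error at most twice its empirical error plus $4(a+x)/n_1$.

By Chernoff's bound, the classifier given by $\Gamma$ has empirical error at most $C\delta$, except with probability $e^{-9n\delta}\le e^{-9s_0L}$. Taking $x=9s_0L$, we find that outside an event of probability $Ce^{-9s_0L}$, the fitted classifier has true error at most $C\delta$. Condition on a first half outside that event. For $i$ in the second half, we then have
\[
\mathbb P_0(Z_i\ne\hat Z_i)\le C\delta,\qquad\mathbb P_0(Z_i^*\ne\hat Z_i)\le C\delta.
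\]

For these $i$, the variables $T_i=\xi_i^T(Y_i-\hat Y_i)$ are independent and identically distributed, and $\xi_i$ is independent of $(\eta_i,\hat Y_i)$. Gaussian integration by parts and Lemma~\ref{lem:gauss}(a) give
\[
\mathbb E_0T_i=\tr\{\Omega_\xi\,\mathbb E_0W(\eta_i+\xi_i)\}\ge\mu:=\frac{c_1\Delta}{1+R}
\]
for some $c_1=c_1(m,\kappa)\in(0,1]$. Moreover,
\[
|T_i|\le\sqrt2\,\|\xi_i\|\,\big(1\{Z_i\ne Z_i^*\}\vee1\{Z_i^*\ne\hat Z_i\}\big).
\]
The second indicator is independent of $\xi_i$, and $\xi_i/\sqrt\Delta$ is a Gaussian vector with second moment one. Together with \eqref{eq:miss}, this gives
\[
\mathbb E_0\big\{T_i^2e^{|T_i|/\sqrt\Delta}\big\}\le C_2\Delta\delta
\]
for some $C_2\ge1$. Hence $\mathbb E_0e^{-\lambda T_i}\le\exp(-\lambda\mu+C_2\lambda^2\Delta\delta)$ for $0<\lambda\le\Delta^{-1/2}$. The value $\lambda=\mu/(4C_2\Delta\delta)$ is admissible because $\mu\le\sqrt\Delta\,\delta$. It yields
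\[
\mathbb P_0\Big(\sum_iT_i<n_2\mu/2\Big)\le\exp\Big(-\frac{n_2\mu^2}{16C_2\Delta\delta}\Big)\le e^{-c\mathcal I}.
\]
Let $N$ count the indices in the second half with $Z_i\ne\hat Z_i$. For a large constant $C_3$, Chernoff's bound gives $\mathbb P_0(N>C_3n\delta)\le e^{-n\delta}\le e^{-\mathcal I}$. The test
\[
\varphi=1\Big\{\sum_iT_i\ge n_2\mu/2,\ N\le C_3n\delta\Big\}
\]
thus satisfies the first inequality of the lemma.

The second quantity in the lemma is the probability of $\varphi=1$ when $X$ has its true law and $Z$ is drawn from $M_S$. Under this law, $\xi$ is independent of $(X_S,Z)$. Given $(X_S,Z)$, the sum $\sum_iT_i$ is centered Gaussian with variance at most $2\Delta N$. The probability is therefore at most $\exp\{-n_2^2\mu^2/(16C_3n\Delta\delta)\}\le e^{-c\mathcal I}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:select}}

We take $A_0=9C_0+33$. The constant $K$ is chosen large at several places below, depending only on $(m,\kappa,A)$.

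\medskip\noindent\emph{Step 1: Reduction to $R\le n^3$.}
If $R>n^3$, put $B_1=(n^3/R)B_0$. By Lemma~\ref{lem:gauss}(b), under either $B_0$ or $B_1$, we have $Z_i=\best(B_0^Tx_i)$ for all $i$ except with probability $Cn^{-2}$. The two laws of $(X,Z)$ are thus within $Cn^{-2}$ in total variation. At signal strength $n^3$ the second term of $b_n^2$ dominates the first, and it scales as $\Delta(S)$ does. Hence $(\Sigma,B_1)\in\mathcal B(K/2,\kappa)$. After doubling $K$, we may assume $R\le n^3$.

\medskip\noindent\emph{Step 2: Consequences of the separation condition.}
Apply \eqref{eq:betamin} to the empty model, for which $\Delta\le qR^2$. For $K\ge q$ this gives
\begin{align}
n\min\{1,R^2\}\ge K's_0L,\qquad K'=\sqrt{K/q}.
\label{eq:nlarge}
\end{align}
For a model $S\ne S_0$, write
\[
k=|S_0\setminus S|,\qquad l=|S\setminus S_0|,\qquad t=(k+l)L.
\]
Since $\Delta\le qR^2$, we have $\delta\le C$. By \eqref{eq:info} and \eqref{eq:nlarge}, every model satisfies
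\begin{align}
\mathcal I\ge\frac{cn\Delta}{(1+R)^2}\ge cK's_0L\,\frac{\Delta}{R^2}.
\label{eq:info1}
\end{align}
Next, $s_0L\le n$ implies $b_n^2\ge(1+R)^2s_0L^2/(4n^2)$. If $l\le2k$, then \eqref{eq:betamin} and $k\le s_0$ give
\begin{align}
\mathcal I\ge\frac13\min\Big\{\frac{n\Delta}{1+R},\ \frac{n\sqrt\Delta}{1+R},\ \frac{n^2\Delta}{(1+R)^2s_0L}\Big\}\ge c\sqrt K\,kL\ge c\sqrt K\,t/3 .
\label{eq:info2}
\end{align}

\medskip\noindent\emph{Step 3: Supersets of the true model.}
Let $G_0=B_0^TX^TXB_0$ and $\mathcal E_0=\{n\Omega/2\preceq G_0\preceq2n\Omega\}$. Then $\mathbb P_0(\mathcal E_0^c)\le Ce^{-cn}$. On $\mathcal E_0$ we have $G_0\succeq I$, by \eqref{eq:nlarge}, and $\tr G_0\le n^8$. Lemma~\ref{lem:prior}(a) gives
\begin{align}
M_{S_0}\ge e^{-2C_0s_0L}f_0\quad\text{on }\mathcal E_0.
\label{eq:crude}
\end{align}
Lemma~\ref{lem:sphere} and Lemma~\ref{lem:prior}(b), with $U=V=V_{S_0}$ and $\xi=0$, give the much sharper bound
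\[
\mathbb E_0\{f_0(z)\,|\,\mathcal G_{S_0}\}\le n^{C_0}M_{S_0}(z)\quad\text{on }\mathcal E_0.
\]
For $T\supset S_0$, the probability mass function $M_T$ is $\mathcal G_{S_0}$-measurable, and so is the event $\mathcal E_0$. Therefore
\[
\mathbb E_0\Big\{1_{\mathcal E_0}\frac{M_T(Z)}{M_{S_0}(Z)}\Big\}\le n^{C_0}\,\mathbb E_0\sum_zM_T(z)=n^{C_0}.
\]
Let $\mathcal E_1$ be the part of $\mathcal E_0$ on which
\begin{align}
M_T(Z)\le e^{(C_0+3)L|T\setminus S_0|}M_{S_0}(Z)\quad\text{for all }T\supset S_0.
\label{eq:super}
\end{align}
By Markov's inequality and a union bound, $\mathbb P_0(\mathcal E_1^c)\le Cn^{-2}$.

\medskip\noindent\emph{Step 4: The posterior odds.}
For $S\ne S_0$ with $d_S\le n$, put
\[
\rho_S=\frac{\pi(S)M_S(Z)}{\pi(S_0)M_{S_0}(Z)}=e^{AL(k-l)}\frac{M_S(Z)}{M_{S_0}(Z)}.
\]
We claim that
\begin{align}
\mathbb P_0\big(\mathcal E_1\cap\{\rho_S>e^{-3t}\}\big)\le Ce^{-3t}.
\label{eq:claim}
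\end{align}
At most $e^{rL}$ models have $k+l=r$, so $\sum_{S\ne S_0}e^{-3t}\le2e^{-2L}\le2n^{-2}$. As $\Pi(S\ne S_0\,|\,X,Z)\le\min\{1,\sum_{S\ne S_0}\rho_S\}$, the claim proves the theorem.

For $k=0$, the claim follows from \eqref{eq:super}. For $l>2s_0$, we have $l-k\ge(k+l)/3$ and $2s_0L\le t$. By Markov's inequality, $M_S(Z)\le e^{3t}f_0(Z)$ except with probability $e^{-3t}$. Then \eqref{eq:crude} gives $\rho_S\le\exp\{(-A/3+C_0+3)t\}\le e^{-3t}$.

It remains to treat $k\ge1$ and $l\le2s_0$. Then $|S\cup S_0|\le3s_0$ and $t\le3s_0L\le3n/K'$, and Lemma~\ref{lem:test} applies. We distinguish two cases.

\medskip\noindent\emph{Step 5: Models with $\Delta\ge R^2/(2\kappa)$.}
By \eqref{eq:info1}, we have $c_0\mathcal I/2\ge(A+2C_0+9)s_0L$ for large $K$. The second inequality of Lemma~\ref{lem:test} gives
\[
\mathbb P_0\{\varphi(Z)=1,\ M_S(Z)>e^{-c_0\mathcal I/2}f_0(Z)\}\le e^{c_0\mathcal I/2}\,\mathbb E_0\sum_zM_S(z)\varphi(z)\le e^{-c_0\mathcal I/2}.
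\]
Outside this event and $\{\varphi(Z)=0\}$, inequality \eqref{eq:crude} yields
\[
\rho_S\le\exp\{(A+2C_0)s_0L-c_0\mathcal I/2\}\le e^{-9s_0L}\le e^{-3t}.
\]
The two excluded events have probability at most $Ce^{-3t}$, which proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 6: Models with $\Delta<R^2/(2\kappa)$.}
Now $\Omega_\eta\succeq R^2I/(2\kappa)$. Put $T=S\cup S_0$, $u=d_S$ and $G=\eta^T\eta$. Let $\mathcal E_S$ be the event that
\[
\frac n2\Omega_\eta\preceq G\preceq2n\Omega_\eta,\qquad\|\xi\|^2\le2n\Delta,\qquad\tr(G^{-1}\xi^T\eta)\le\sqrt{\frac{24\kappa t\Delta}{nR^2}}.
\]
The first two conditions fail with probability at most $Ce^{-cn}\le Ce^{-3t}$. Given $\eta$, the variable $\tr(G^{-1}\xi^T\eta)$ is centered Gaussian with variance $\tr(\Omega_\xi G^{-1})$. Under the first condition this variance is at most $4\kappa\Delta/(nR^2)$. Hence $\mathbb P_0(\mathcal E_S^c)\le Ce^{-3t}$.

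On $\mathcal E_S$, the matrices $G$ and $\xi$ meet the requirements of Lemma~\ref{lem:prior}(b). Since $u\le n$,
\[
uJ\le t+\frac{6\kappa u^2\Delta}{nR^2}+\frac{4\kappa u\Delta}{R^2}\le t+\frac{10\kappa u\Delta}{R^2}.
\]
We apply Lemma~\ref{lem:sphere} and Lemma~\ref{lem:prior}(b) with $U=V_S$ and $V=V_T$, for which $v\le k\overline g$. They give
\[
\mathbb E_0\{1_{\mathcal E_S}f_0(z)\,|\,\mathcal G_S\}\le e^DM_T(z),\qquad D=(2C_0+1)t+\frac{10\kappa u\Delta}{R^2}.
\]
Both $M_S$ and $M_T$ are $\mathcal G_S$-measurable. For every $\mathcal G_S$-measurable test $\psi$ and every $a>0$, it follows that
\begin{align}
\mathbb P_0\{\mathcal E_S,\ \psi(Z)=1,\ M_S(Z)>aM_T(Z)\}\le\frac{e^D}{a}\,\mathbb E_0\sum_zM_S(z)\psi(z).
\label{eq:change}
\end{align}
On $\mathcal E_1$, inequality \eqref{eq:super} gives
\begin{align}
\rho_S\le e^{AL(k-l)+(C_0+3)t}\,\frac{M_S(Z)}{M_T(Z)}.
\label{eq:odds}
\end{align}

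Put $K_1=4(A+2C_0+6)/c_0$. Since $u\le3s_0L$, inequalities \eqref{eq:info1} and \eqref{eq:info2} allow us to choose $K$ so large that
\[
\frac{10\kappa u\Delta}{R^2}\le\frac{\mathcal I}{K_1}\le\frac{c_0\mathcal I}{4},\qquad\text{and}\qquad\mathcal I\ge K_1t\ \text{ whenever }l\le2k.
\]

Suppose first that $\mathcal I\ge K_1t$. Take $\psi=\varphi$ and $a=e^{-c_0\mathcal I/2}$. The right side of \eqref{eq:change} is at most $\exp\{(2C_0+1)t-c_0\mathcal I/4\}\le e^{-3t}$, and $\mathbb P_0\{\varphi(Z)=0\}\le Ce^{-3t}$. If $M_S(Z)\le aM_T(Z)$, then \eqref{eq:odds} gives
\[
\rho_S\le\exp\{(A+C_0+3)t-c_0\mathcal I/2\}\le e^{-3t}.
\]

Suppose next that $\mathcal I<K_1t$. Then $l>2k$ and $D\le(2C_0+2)t$. Take $\psi\equiv1$ and $a=e^{(2C_0+5)t}$, so that the right side of \eqref{eq:change} is at most $e^{-3t}$. If $M_S(Z)\le aM_T(Z)$, then \eqref{eq:odds} gives
\[
\rho_S\le\exp\{(-A/3+3C_0+8)t\}\le e^{-3t}.
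\]
This proves \eqref{eq:claim} in all cases. \qed

\subsection{Proofs of Theorems~\ref{thm:lower}--\ref{thm:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Fano's inequality, as in \citet{wainwright2009} and \citet{scarlett2017}. Let $F$ be a uniformly random subset of $\{2,\dots,p\}$ of size $s-1$. Put $\Delta=(s-1)b^2$ and $R_1^2=R^2-\Delta\ge R^2/2$, and let $\beta_0=R_1e_1+b\sum_{j\in F}e_j$. Given $F$, the predictor of one observation is $\eta+\xi$. Here $\eta=R_1x_{11}\sim N(0,R_1^2)$ and $\xi\sim N(0,\Delta)$ are independent.

Let $\sigma$ be the logistic function. For every $\tau>0$, the mutual information between $F$ and the data is at most $nD_\tau$, where $D_\tau$ is the expected Kullback--Leibler divergence of the Bernoulli law with mean $\sigma(\eta+\xi)$ from the one with mean $\sigma(\eta/\tau)$. Since $\mathbb E\sigma'(\eta+a)\le C/(1+R)$ for all $a$,
\[
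D_1=\mathbb E\Big\{\xi^2\int_0^1y\,\sigma'(\eta+y\xi)\,dy\Big\}\le\frac{C\Delta}{1+R}.
\]
If $\Delta\le1$, this is also at most $C\sqrt\Delta/R$. If $\Delta>1$, take $\tau=\sqrt\Delta$ and bound the divergence by the cross-entropy. Write the response as $1\{\eta+\xi+\epsilon>0\}$, with $\epsilon$ standard logistic. The density of $\eta$ is at most $C/R$, so
\[
D_\tau\le\mathbb E\log(1+e^{-|\eta|/\tau})+\tau^{-1}\mathbb E\big[|\eta|\,1\{|\eta|\le|\xi|+|\epsilon|\}\big]\le\frac{C\tau}{R}+\frac{C(1+\Delta)}{\tau R}\le\frac{C\sqrt\Delta}{R}.
\]
The mutual information is therefore at most $Cn\min\{\Delta/(1+R),\sqrt\Delta/R\}$.

By assumption, $b^2$ is at most $2c$ times one of the two terms in the theorem. In either case, for small $c$, the mutual information is at most $(s-1)\log(p/s)/4$. Since $\log\binom{p-1}{s-1}\ge(s-1)\log(p/s)\ge4\log2$, Fano's inequality bounds the average error probability below by $1/2$.
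\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Theorem~\ref{thm:select}, $\mathbb P_0(\hat S\ne S_0)\le2\,\mathbb E_0\Pi(S\ne S_0\,|\,X,Z)\le Cn^{-2}$. We may therefore replace $V_{\hat S}$ by $V=V_{S_0}$.

By Lemma~\ref{lem:sphere}, $XB_0$ is uniform on $\mathcal O(V,G_0)$ given $(V,G_0)$. By Bayes' rule, its law given $(V,G_0,Z)$ is exactly $\Pi_V(\,\cdot\,|\,Z,\Theta^T\Theta=G_0)$. This proves (a).

For (b), Step~1 above reduces the claim to $R\le n^3$. The matrix $G_0$ is independent of $V$ and has density $w_{n,\Omega}$. Since $n\Omega\succeq I$, formula \eqref{eq:wishart} and Stirling's formula bound this density by $n^{C'}$, with $C'$ depending only on $m$. Both $XB_0$ and a draw from $\Pi_V$ are uniform on their orbits. By Lemma~\ref{lem:prior}(c), the law of $XB_0$ given $V$, restricted to $\mathcal E_0$, is thus at most $n^{C'+C_0}\Pi_V$. Hence
\[
\mathbb P_0\{\mathcal E_0,\ XB_0\notin\mathcal C(V,Z)\,|\,V\}\le n^{C'+C_0}\sum_zM_V(z)\,\Pi_V\{\mathcal C(V,z)^c\,|\,z\}\le n^{C'+C_0-C_1}.
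\]
Take $C_1=C'+C_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(a) Here constants depend only on $m$. For a model $S$, consider the affine functions
\[
\beta\mapsto(X_i\beta)(\ell)-(X_i\beta)(\ell')-a/n,\qquad i\le n,\quad 0\le\ell,\ell'\le q,\quad a\in\mathbb Z,\quad|a|\le n^2,
\]
on the vectors supported in $S$. Let $\mathcal N_S$ contain one vector for each sign pattern, so that $|\mathcal N_S|\le e^{CL|S|}$. Give $S$ prior probability proportional to $e^{-AL|S|^2}$, and given $S$, let $\beta$ be uniform on $\mathcal N_S$. Write $M_S$ for the marginal likelihood.

Let $\beta'\in\mathcal N_{S_0}$ have the sign pattern of $\beta_0$. Except with probability $nme^{-n}$, we have $(X_i\beta_0)(\ell)-(X_i\beta_0)(Z_i)\le n$ for all $i$ and $\ell$. On that event,
\[
\frac1{P_{\beta',i}(Z_i)}\le\frac{e^{1/n}}{P_{\beta_0,i}(Z_i)}+me^{-n}\le\frac{e^{2/n}}{P_{\beta_0,i}(Z_i)},
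\]
and hence $M_{S_0}(Z)\ge e^{-Cs_0L}f_0(Z)$. Also, summing Hellinger affinities over $\mathcal N_S$ gives
\[
\mathbb E_0\sqrt{M_S(Z)/f_0(Z)}\le e^{CL|S|-H^2(S)}.
\]
We bound $\Pi(S\ne S_0\,|\,Z)$ by the sum of the square roots of the posterior odds. There are at most $e^{sL}$ models of size $s$. Those other than $S_0$ thus contribute in expectation at most
\[
\exp\Big\{\frac{AL}2(s_0^2-s^2)+CL(s_0+s)-\min_{|S|=s,\,S\ne S_0}H^2(S)\Big\}.
\]
For $s>s_0$, this is at most $e^{-3L(s+s_0)}$ if $A$ is large. For $s\le s_0$, we have $s_0^2-s^2\le2s_0(s_0-s)$ and $H^2(S)\ge Ks_0L\max\{1,s_0-s\}$, so it is at most $e^{-3s_0L}$ if $K$ is large. Summing over $s$ proves (a).

(b) Let $\nu_0$ put unit masses at $2$ and $8$. The map from two weights and two distinct atoms to the moments of orders $0,\dots,3$ has a nonzero Jacobian, a multiple of a confluent Vandermonde determinant. Hence there are $u>1$ and a positive measure $\nu_1$ with two atoms in $(3/2,9)$ such that
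\[
\int(1,y,y^2,y^3)\,d\nu_0(y)=\int(1,y,uy^2,uy^3)\,d\nu_1(y).
\]
Define probability measures $\mu_0\propto(1+y)(1+y^2)\nu_0$ and $\mu_1\propto(1+y)(1+uy^2)\nu_1$. Their normalizing constants are equal.

For each $j\le r$, the design has one row $e_j$, one row $2e_j+e_{r+1}$, and $r$ rows $\tau e_j$. Consider two priors. Under the first, $\beta_{r+1}=0$ and $e^{\beta_1},\dots,e^{\beta_r}$ are independent draws from $\mu_0$. Under the second, $\beta_{r+1}=\log u$ and they are independent draws from $\mu_1$. When $e^{\beta_j}=y$, the responses $(z_1,z_2)$ in the first two rows for $j$ have probability
\[
\frac{y^{z_1}(e^{\beta_{r+1}}y^2)^{z_2}}{(1+y)(1+e^{\beta_{r+1}}y^2)}.
\]
By the moment identity, these $2r$ responses have the same marginal law under both priors. For large $\tau$, all the other responses equal one with probability at least $0.95$. The two marginal laws of the data are then within $0.1$ in total variation, while the supports differ. Every selector therefore errs with probability at least $0.45$ for some $\beta_0$ drawn from one of the priors.

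It remains to check the separation. Omitting a variable $j\le r$ forces probability $1/2$ on $r$ rows whose true probability is at least $0.95$. This contributes at least $cr$ to $H^2(S)$. Omitting an active variable $r+1$ forces the two predictors of every pair to be $(a,2a)$ for some $a$, whereas they are $(\beta_{0j},2\beta_{0j}+\log u)$. As $\beta_{0j}$ takes only two values, each pair contributes at least $c$. These contributions come from disjoint rows, and $s_0\le2r$.
\end{proof}

\section{Discussion}
\label{sec:disc}

This paper shows that selection consistency in logit models does not require a restriction on the size of the coefficients. With Gaussian covariates, a standard default prior attains the optimal boundary at every signal strength, without knowledge of the signal strength, the sparsity or the covariance matrix. With arbitrary fixed designs, the required separation grows in proportion to the sparsity, and this cannot be avoided.

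The results have limitations. Theorems~\ref{thm:select} and~\ref{thm:cover} rely on exact Gaussianity and have no intercept. Theorem~\ref{thm:fixed}(b) shows that some assumption on the design is needed, but we do not know whether, for example, log-concavity would suffice. For $m>2$, the constant $K$ depends on the condition number of $\Omega$. The matching lower bound is proved for binary responses and groups of size one, and we do not claim that the dependence on $\overline g$ is optimal. Theorem~\ref{thm:cover} replaces the Bernstein--von Mises theorem by a coverage statement and does not describe the shape of the posterior. Finally, we have not addressed the cost of computing the posterior.

\appendix
\section{Appendix: Auxiliary results}

\begin{lemma}
Let $\theta\sim N(0,\Omega')$ in $\mathbb R^q$, where $R^2I/(2\kappa)\preceq\Omega'\preceq R^2I$. There are constants $c,C>0$, depending only on $m$ and $\kappa$, such that the following hold.
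\begin{enumerate}
\item[(a)] $\mathbb EW(\theta)\succeq c(1+R)^{-1}I$.
\item[(b)] If $a\in\mathbb R^q$ is fixed and $Z_1$ follows the logit model with predictor $\theta+a$, then
\[
\mathbb P\{Z_1\ne\best(\theta)\}\le C\,\frac{1+\|a\|}{1+R}.
\]
\end{enumerate}
\label{lem:gauss}
\end{lemma}

\begin{proof}
(a) Let $p_0,\dots,p_q$ be the class probabilities under $\theta$. For $v\in\mathbb R^q$,
\[
v^TW(\theta)v=\sum_{0\le\ell<\ell'\le q}p_\ell p_{\ell'}\{v(\ell)-v(\ell')\}^2\ge\sum_{\ell=1}^qp_0p_\ell\,v(\ell)^2.
\]
We have $p_0p_\ell\ge c$ on the event that $|\theta(\ell)|\le1$ and all coordinates of $\theta$ are at most one. If $R\le1$, this event has probability at least $c$. If $R>1$, the density of $\theta$ is at least $cR^{-q}$ on $[-R,R]^q$. The event contains a part of this cube of volume $2R^{q-1}$, so its probability is at least $c/R$.

(b) The response $Z_1$ maximizes $\theta(\ell)+a(\ell)+\epsilon_\ell$ over $0\le\ell\le q$, where the $\epsilon_\ell$ are independent standard Gumbel variables. If $Z_1\ne\best(\theta)$, then
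\[
|\theta(\ell)-\theta(\ell')|\le2\|a\|+2\max_j|\epsilon_j|
\]
for some $\ell\ne\ell'$. Each such difference is Gaussian with variance at least $R^2/(2\kappa)$. Conditioning on the Gumbel variables bounds the probability by $\min\{1,C(1+\|a\|)/R\}$.
\end{proof}

\end{document}
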